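# A sharp criterion for the area law in many-body localized states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Nayak conjectured that an eigenstate obeys an entanglement area law if it locally resembles the output of a finite-depth circuit. We show that the conjecture is false as formulated, because every state satisfies its hypothesis. We then prove an optimal replacement in all dimensions. Suppose that each cube of side $r$ can be disentangled, with error $\delta_r$, by a circuit whose depth is a small multiple of $r$. Then every region, whatever its shape, obeys an area law provided $\sum_j 2^j\delta_{2^j}<\infty$. For every non-increasing error profile with a divergent sum there is a counterexample. The circuits for different cubes may be unrelated and may leave sparse sites entangled, so the theorem accommodates rare regions and topological order. We also prove an area law in all dimensions from integrals of motion with tails $r^{-a}$, for any $a>1/2$. This exponent is optimal.

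## I. Introduction

Excited states of interacting systems normally carry extensive entanglement. Many-body localization (MBL) [1] is expected to provide an exception. Bauer and Nayak [2] called an eigenstate localized if a finite-depth circuit, acting on a Slater determinant of localized orbitals, reproduces its local properties almost everywhere. Their central proposition, Conjecture 1 of Ref. [2], is that such a state has an area law. They found numerical support for an area law in a fermion chain. They also observed an exponential tail in the distribution of entropies, and logarithmic growth of the largest entropy over all cuts.

Rigorous work has since taken other routes. Area laws are known for the random XY chain and for droplet states of the random XXZ chain [4]. In one dimension they also follow from strong forms of dynamical localization [5]. In any dimension, an area law is preserved by quasi-local evolution [6].

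For interacting chains at all energies, Imbrie [7] constructed the local integrals of motion proposed in Ref. [3]. He assumed a bound on level statistics called limited level attraction (LLA). Mozgunov [8] derived an area law for unitaries with the structure of that construction. Very recently, De Roeck, Hannani and Huveneers [9] and Borgnia *et al.* [10] gave complete proofs of MBL under LLA. The latter remove the assumption for an Ising chain with heavy-tailed weak links. They also derive an area law for chains in which all three components of every dressed spin are localized.

These results rely on one dimension or on a single unitary that disentangles the whole system. The recent two-dimensional area law of Ref. [11] needs a spectral gap. To our knowledge, the question raised in Ref. [2] has remained open: when does local, approximate information about one state force an area law?

Continuity of the entropy does not answer it. Approximating a cube of side $L$ with depth $D$ and error $\epsilon$ only gives $S\lesssim DL^{d-1}+\epsilon L^d$, and $D$ must grow as $\epsilon$ decreases. Our answer is the following.

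> A state obeys an area law if each cube of side $r$ can be disentangled by a circuit of depth a small multiple of $r$, with an error that decays slightly faster than $1/r$. Neither the linear depth nor the rate can be relaxed.

For example, an error of order $1/(r\ln^2 r)$ suffices, while $1/(r\ln r)$ does not.

The proof follows Landauer's principle. We erase a region by local operations that barely disturb the state, and we bound its entanglement by the entropy they discard. The local operation, and the use of overlapping copies of it to forget an input, come from Landau and Liu's work on learning shallow circuits [12]. Summing over length scales is familiar from entanglement renormalization [13]. Our treatment of irregular regions adapts an idea of Young [14].

We also strengthen the route through integrals of motion. The weakest spatial profile in the hierarchy of Ref. [10] decays faster than every power. We need only decay faster than $r^{-1/2}$, only for the conserved component, and in any dimension.

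We do not prove that the chain simulated in Ref. [2] is localized. That problem remains open.

Section II disproves the original conjecture. Section III proves the sharp criterion and treats disorder ensembles. Section IV concerns topological order, and Section V discusses the results. The appendices contain a geometric lemma and the extension to fermions.

## II. Local Approximation Without a Rate

We work on $\mathbb Z^d$ with the $\ell^\infty$ distance. Each site has dimension $q\ge2$ and a reference vector $|0\rangle$. A system occupies a finite set $\Lambda$, and all other sites are in $|0\rangle$. Fermionic states have definite parity, and fermionic gates are even.

We write $S(A)$ for the entanglement entropy of a region $A$, and $\partial A$ for the set of nearest-neighbor bonds with exactly one end in $A$. The binary entropy is $h$. The letter $C$ denotes constants that depend only on $d$. No constant depends on $\Lambda$.

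Definitions 1 and 2 of Ref. [2] require the following. For every $\epsilon>0$ and $f<1$, there is a set $\mathcal A$ that fills more than a fraction $f$ of a growing sequence of cubes. For every $k$, a circuit of bounded depth acting on a localized Slater determinant must produce a state whose marginals on all connected $k$-site subsets of $\mathcal A$ are within $\epsilon$ of those of $|\psi\rangle$. The depth may depend arbitrarily on $\epsilon$, $f$ and $k$.

**Theorem 1.** *Every state satisfies this definition. The marginals can be matched exactly, starting from $|0\rangle$, with a depth that depends only on $f$, $d$ and $q$.*

*Proof.* Choose $m$ with $(1-1/m)^d>f$. Let $\mathcal A$ consist of the sites with no coordinate divisible by $m$. Its components are cells of Hilbert space dimension $K=q^{(m-1)^d}$. Tile the lattice with blocks containing $N=b^d$ cells each. A block contains at least $N$ sites outside $\mathcal A$, which we call wall sites. Fix $b$ so large that $q^{N-1}\ge NK$.

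In one block, diagonalize the marginal of cell $j$ as $\rho_j=\sum_a\lambda_{ja}|v_{ja}\rangle\langle v_{ja}|$. For each $j$, divide $[0,1)$ into consecutive intervals of lengths $\lambda_{ja}$. The common refinement of these $N$ partitions has at most $NK$ pieces $I_u$. Let $a_j(u)$ label the interval of the $j$th partition that contains $I_u$. With orthonormal wall states $|u\rangle$, the vector

$$\sum_u\sqrt{|I_u|}\;|v_{1,a_1(u)}\rangle\cdots|v_{N,a_N(u)}\rangle\,|u\rangle$$

has marginal $\rho_j$ on cell $j$. For fermions, take eigenvectors of definite parity and choose the parity of $|u\rangle$ to make each term even.

The blocks have a fixed size, so these vectors can be prepared in parallel with bounded depth. Every connected subset of $\mathcal A$ lies in a single cell. ∎

Local approximation by weakly entangled states is also studied in Ref. [15]. Since the depth in Theorem 1 is the same for all states, every Hamiltonian is in an MBL phase according to Definition 3 of Ref. [2].

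For an explicit counterexample, take the chain of Ref. [2] with no disorder and no interaction. Its orbitals satisfy $\phi_k(x)^2\le2/(L+1)$. In a uniformly chosen eigenstate,

$$G_{xy}=2\langle c_x^\dagger c_y\rangle-\delta_{xy}=\sum_k\pm\,\phi_k(x)\phi_k(y)$$

has independent random signs. Hence $\mathbb E\,G_{xy}^2\le 2/(L+1)$. Following Ref. [16], apply $h\big(\tfrac{1+g}{2}\big)\ge(1-g^2)\ln2$ to the eigenvalues $g$ of $G$ restricted to an interval of $\ell$ sites. This gives

$$\mathbb E\,S\ge \ell\ln 2\,\Big(1-\frac{2\ell}{L+1}\Big).$$

As $L\to\infty$, almost all eigenstates have nearly maximal entropy on almost all intervals of any fixed length. Conjecture 1 of Ref. [2] is therefore false.

The walls are not essential to this example. Bell pairs joining sites a distance $k$ apart have maximally mixed marginals on every $k$-site interval. What the definition lacks is a relation between depth, accuracy and length scale.

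## III. Local Disentangling and Entanglement Entropy

### A. Definition of the Localization Defect

Let $X^{+t}$ be the set of sites within distance $t$ of $X$. A unitary $U$ has *range* $t$ if $UOU^\dagger$ and $U^\dagger OU$ are supported in $X^{+t}$ whenever $O$ is supported in $X$. A circuit with $D$ layers of gates of diameter at most $m$ has range $mD$.

A *dyadic cube* of side $r=1,2,4,\dots$ is a set $Q=rz+\{0,\dots,r-1\}^d$ with $z\in\mathbb Z^d$. For odd $k$, let $kQ$ be the concentric cube of side $kr$. We fix

$$n=116^d,\qquad \kappa=\frac1{8n}.$$

**Definition 1.** The *localization defect* of $|\psi\rangle$ on a dyadic cube $Q$ of side $r$ is

$$\delta(Q)=\inf_{U,E}\left[\frac{|E|}{|3Q|}+1-\big\|\Pi_{3Q\setminus E}\,U^\dagger\psi\big\|^2\right].\tag{1}$$

The infimum is over unitaries $U$ of range $\kappa r$ and sets $E\subset 3Q$ of *exceptional sites*. The operator $\Pi_F$ projects every site of $F$ onto $|0\rangle$.

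The first term in Eq. (1) plays the role of the omitted volume fraction $1-f$. The rest is an infidelity and plays the role of $\epsilon$. We always have $0\le\delta(Q)\le1$.

The projector $U\Pi_{3Q\setminus E}U^\dagger$ is supported in $5Q$, so $\delta(Q)$ depends only on the marginal of $\psi$ there. If that marginal is within $\epsilon$ in trace norm of the marginal of $U|0\rangle$, then $\delta(Q)\le\epsilon$. The unitaries for different cubes need not be related.

### B. Area Law for Arbitrary Regions

**Theorem 2.** *For every finite $A\subset\mathbb Z^d$ there are weights $w_A(Q)\ge0$, independent of the state, whose sum over the dyadic cubes of side $r$ is at most $r|\partial A|$, such that every pure state satisfies*

$$S(A)\le C\ln q\,\Big[|\partial A|+\sum_Q w_A(Q)\,\delta(Q)\Big].\tag{2}$$

*In particular, if $\delta(Q)\le\delta_r$ for all cubes of side $r$, then*

$$S(A)\le C\ln q\,\Big(1+\sum_{r=1,2,4,\dots}r\,\delta_r\Big)|\partial A|.\tag{3}$$

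*Proof.* Steps 1–3 bound the entropy of a finite set $M$ by a sum over cubes. Step 4 converts that sum into Eq. (2). Write

$$d_M(x)=\operatorname{dist}(x,M^c),\qquad N_M(s)=\#\{x\in M:\ d_M(x)\le s\}.$$

*Step 1: a Whitney decomposition.* Let $\mathcal W$ be the family of maximal dyadic cubes $Q$ with $9Q\subset M$. These cubes are disjoint. Their union $M^\circ$ contains every site with $d_M(x)\ge5$, so $|M\setminus M^\circ|\le N_M(4)$.

Let $Q\in\mathcal W$ have side $r$. Then $Q^{+4r}\subset M$. By maximality, the ninefold enlargement of its parent meets $M^c$, and therefore so does $Q^{+9r}$. Hence

$$2r<d_M(y)<12r\qquad\text{for all }y\in5Q.\tag{4}$$

Call $Q,Q'\in\mathcal W$ *neighbors* if $5Q\cap5Q'\ne\emptyset$. By Eq. (4), their sides differ by a factor of at most $4$. A neighbor of $Q$ thus lies in $29Q$ and has side at least $r/4$. So $Q$ has at most $n$ neighbors, including itself. We can therefore color $\mathcal W$ with $n$ colors so that distinct neighbors have different colors.

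*Step 2: local resets discard little entropy.* For each $Q\in\mathcal W$, choose a pair $U_Q,E_Q$ allowed in Eq. (1). Put $F_Q=3Q\setminus E_Q$ and $\epsilon_Q=1-\|\Pi_{F_Q}U_Q^\dagger\psi\|^2$. Introduce an ancillary copy $F_Q'$ of $F_Q$, and define

$$W_Q=U_Q\,\mathrm{SWAP}_{F_Q,F'_Q}\,U_Q^\dagger .$$

This unitary acts only on $5Q$ and $F_Q'$.

Let $\Psi$ be the state $\psi$ with all ancillas in $|0\rangle$. The swap fixes $\Pi_{F_Q}U_Q^\dagger\Psi$. It maps the remaining component of $U_Q^\dagger\Psi$ to an orthogonal vector. Thus

$$\|(W_Q-1)\Psi\|^2=2\epsilon_Q.\tag{5}$$

Apply the gates $W_Q$ one color at a time. Let $p_Q$ be the probability that $F_Q'$ is not in $|0\rangle$ at the end, and let $P_Q$ be the corresponding projector. Only gates in the backward light cone of $F_Q'$ affect $p_Q$. Call their ordered product $V$. Since $P_Q\Psi=0$, telescoping and Eq. (5) give

$$\sqrt{p_Q}=\|P_QV\Psi\|\le\|(V-1)\Psi\|\le\sum_{Q'\in\text{cone}}\sqrt{2\epsilon_{Q'}}.$$

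Every cube in the cone is fewer than $n$ neighbor steps from $Q$. A cone therefore contains at most $n^n$ cubes, and a cube lies in at most $n^n$ cones. The side of a cube in the cone differs from that of $Q$ by a factor of at most $4^n$. By the Cauchy–Schwarz inequality,

$$\sum_Q|Q|\,p_Q\le C\sum_Q|Q|\,\epsilon_Q.$$

The entropy of $F_Q'$ is at most $h(p_Q)+p_Q|3Q|\ln q$. The Gibbs variational inequality gives $h(p)\le\beta p+e^{-\beta}$, which we use with $\beta=|Q|$.

Let $\omega$ be the final state of the lattice. The state including the ancillas is pure, so $S(\omega)$ equals the entropy of the ancillas. Subadditivity yields

$$S(\omega)\le\sum_{Q\in\mathcal W}\Big(C\ln q\;|Q|\,\epsilon_Q+e^{-|Q|}\Big).\tag{6}$$

*Step 3: the resets erase the region.* We have $\omega=\mathcal N(|\psi\rangle\langle\psi|)$, where $\mathcal N$ is a composition of one channel for each cube. The channel for $Q$ applies $U_Q^\dagger$, replaces $F_Q$ by $|0\rangle$, and applies $U_Q$.

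Define a comparison channel $\mathcal N'$ by making two changes:

- At the start, replace $M\setminus M^\circ$ by the maximally mixed state.
- Whenever $F_Q$ is reset, also replace $E_Q$ by the maximally mixed state.

The modified channel for $Q$ still acts within $5Q\subset M$. Depolarizing a site is the uniform average over $q^2$ generalized Pauli conjugations, one of which is the identity. Therefore

$$\omega\le q^{2m}\,\mathcal N'(|\psi\rangle\langle\psi|),\qquad m=|M\setminus M^\circ|+\sum_Q|E_Q|.\tag{7}$$

We claim that $\mathcal N'$ forgets its input on $M$ exactly. Say that an operator $X$ is *confined to* a set $Y$ if $\operatorname{Tr}_YX=0$. Equivalently, $\operatorname{Tr}(XO)=0$ for every $O$ supported outside $Y$. Three rules follow from this description:

- A channel acting outside $Y$ preserves confinement to $Y$.
- Conjugation by a unitary of range $t$ turns it into confinement to $Y^{+t}$.
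- Replacing a set $G$ by a fixed state turns it into confinement to $Y\setminus G$. If $Y\subset G$, the result is zero.

Suppose that $X$ is confined to one site $x\in M$. If $x\notin M^\circ$, the initial replacement annihilates $X$.

Otherwise $x$ lies in some $Q\in\mathcal W$, of side $r$. As long as the confining set stays within $3Q$, only neighbors of $Q$ can enlarge it. Each does so by a distance of at most $2\kappa\cdot4r$. At most $n-1$ of them act before $Q$, and $U_Q^\dagger$ adds a further $\kappa r$. The total is less than $8n\kappa r=r$. The operator is therefore still confined to $3Q$ when all of $3Q$ is replaced, and it is annihilated.

Any operator differs from its depolarization at $x$ by an operator confined to $x$. So depolarizing $x$ beforehand does not change the output of $\mathcal N'$. Doing this for every $x\in M$ proves the claim and gives

$$\mathcal N'(|\psi\rangle\langle\psi|)=\sigma_M\otimes\rho_{M^c}\le \mathbb 1_M\otimes\rho_{M^c}.$$

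Here $\sigma_M$ is some density matrix and $\rho_{M^c}$ is the marginal of $\psi$. It is also the marginal of $\omega$, because $\mathcal N$ acts within $M$. By Eq. (7) and operator monotonicity of the logarithm,

$$S(\omega)=-\operatorname{Tr}\omega\ln\omega\ \ge\ -2m\ln q-\operatorname{Tr}\rho_{M^c}\ln\rho_{M^c}=S(M)-2m\ln q.$$

Combine this with Eq. (6) and optimize over each pair $U_Q,E_Q$. We obtain

$$S(M)\le C\ln q\,\Big[N_M(4)+\sum_{Q\in\mathcal W}\big(|Q|\,\delta(Q)+e^{-|Q|}\big)\Big].\tag{8}$$

*Step 4: arbitrary shapes.* Appendix A shows that every finite $A$ is a symmetric difference $M_1\triangle\cdots\triangle M_J$ of finite sets with

$$\sum_iN_{M_i}(s)\le Cs\,|\partial A|\qquad\text{for all }s\ge1.\tag{9}$$

Subadditivity, purity and strong subadditivity give

$$S(X\triangle Y)\le S(X\setminus Y)+S(Y\setminus X)=S(X\cap Y^c)+S(X\cup Y^c)\le S(X)+S(Y).$$

Hence $S(A)\le\sum_iS(M_i)$, and we apply Eq. (8) to each term.

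By Eqs. (4) and (9), the Whitney cubes of side $r$ of all the $M_i$ have total volume at most $\sum_iN_{M_i}(12r)\le C_0r|\partial A|$, where $C_0$ depends only on $d$. The terms $N_{M_i}(4)$ and $e^{-|Q|}$ therefore sum to at most $C|\partial A|$. Finally, let $w_A(Q)$ be $|Q|/C_0$ times the number of sets $M_i$ for which $Q$ is a Whitney cube. ∎

Theorem 2 also holds for fermions, and the exponential tails of localized orbitals cause no difficulty. Appendix B proves the following corrected form of the conjecture in its original setting.

**Corollary 1.** *Let $\psi$ be a state of spinless lattice fermions. Suppose that, for each dyadic cube $Q$ of side $r$, its marginal on $5Q$ is within $\epsilon_r$ in trace norm of that of $U_Q|\Psi_Q^{\rm Sl}\rangle$. Here $U_Q$ has range $\kappa r/2$, and $\Psi_Q^{\rm Sl}$ is a Slater determinant whose one-particle projector obeys $|P_{xy}|\le be^{-|x-y|/\xi}$. Then every finite region satisfies*

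$$S(A)\le C_{d,b,\xi}\Big(1+\sum_{r=1,2,4,\dots}r\,\epsilon_r\Big)|\partial A|.$$

### C. Optimality of the Criterion

**Theorem 3.** *(a) Let $\delta_r\in(0,1]$ be non-increasing, with $\sum_{r=1,2,4,\dots}r\delta_r=\infty$. There is a sequence of states with $\delta(Q)\le\delta_r$ for all $Q$ of side $r$, and a sequence of cubes $A$, along which $S(A)/|\partial A|\to\infty$. No exceptional sites are needed.*

*(b) If $\kappa$ is replaced by $6$ in Definition 1, there are volume-law states with $\delta(Q)=0$ for every $Q$.*

*Proof.* (a) Let $A=\{0,\dots,2L-1\}^d$, with $L$ a power of two. For each dyadic $s$ with $2\le s\le L$, tile the slab $\{x\in A:s\le x_1<2s\}$ with $(2L/s)^{d-1}$ cubes of side $s$. Pair each cube with its mirror image under $x_1\mapsto-1-x_1$. Put the pair in the state

$$\sqrt{1-p_s}\,|0,0\rangle+\sqrt{\frac{p_s}{q^{s^d}-1}}\sum_{v\ne0}|v,v\rangle ,$$

where $v$ runs over the basis configurations of the cube. All remaining sites are in $|0\rangle$. Each pair contributes an entropy of at least $p_s\ln(q^{s^d}-1)\ge\frac12p_ss^d\ln q$, so

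$$S(A)\ge\tfrac12\ln q\,(2L)^{d-1}\sum_{s}s\,p_s.\tag{10}$$

Now fix $Q$ of side $r$. A pair has diameter less than $4s$, so one unitary of range $\kappa r$ undoes all pairs with $4s\le\kappa r$. Any larger cube that meets $3Q$ has at least $(\kappa r/4)^d$ sites in $5Q$. There are thus at most $C_1=(20/\kappa)^d$ such cubes, and

$$\delta(Q)\le C_1\sup_{s>\kappa r/4}p_s.$$

Choose a power of two $K\ge4/\kappa$ and set $p_s=\delta_{Ks}/C_1$. Monotonicity gives $\delta(Q)\le\delta_r$, while the sum in Eq. (10) diverges with $L$.

(b) Put every site with even first coordinate in $|0\rangle$, and the other sites in any volume-law state. Extend $3Q$ to length $6r$ in the first direction. A permutation of sites within this box moves its $3r$ even layers onto $3Q$. The permutation has range $6r$. ∎

### D. Entanglement in a Many-Body Localized Phase

The weights in Eq. (2) do not depend on the state, so the bound can be averaged over disorder. Fix an eigenbasis in each sample. Let $\Delta(Q)$ and $S_{\max}(A)$ be the maxima of $\delta(Q)$ and $S(A)$ over that basis.

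**Definition 2.** An ensemble of Hamiltonians is *summably localized* if $\mathbb E\,\Delta(Q)\le\delta_r$ for all cubes of side $r$ and all system sizes, with $\sum_{r=1,2,4,\dots}r\delta_r<\infty$.

This definition allows arbitrarily large resonant regions, provided they are rare enough.

**Corollary 2.** *A summably localized ensemble has $\mathbb E\,S_{\max}(A)=O(|\partial A|)$. If $\delta_r\le be^{-(r/a)^\theta}$ with $a,b,\theta>0$, there are constants $B,c>0$, independent of $A$ and the system size, such that*

$$\mathbb P\big(S_{\max}(A)>s|\partial A|\big)\le Be^{-cs^\theta}.\tag{11}$$

*Proof.* For the first statement, maximize Eq. (2) over the basis and take the expectation.

For the second, $0\le\Delta\le1$ implies $\|\Delta(Q)\|_p\le\delta_r^{1/p}$ for $p\ge1$, where $\|\cdot\|_p$ is the $L^p$ norm over disorder. Minkowski's inequality gives

$$\frac{\|S_{\max}(A)\|_p}{|\partial A|}\le C\ln q\,\Big(1+\sum_{r=1,2,4,\dots}r\,b^{1/p}e^{-(r/a)^\theta/p}\Big)\le B'p^{1/\theta}.$$

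For $s\ge eB'$, apply Markov's inequality with $p=(s/eB')^\theta$. Smaller values of $s$ are covered by the choice of $B$. ∎

The same proof applies to a randomly drawn eigenstate in place of the maximum. For $\theta=1$, Eq. (11) is an exponential tail bound. A union bound then shows that the largest entropy over the $L$ cuts of a chain is $O(\ln L)$ with high probability. These upper bounds have the forms observed numerically in Ref. [2].

A phase can also be described by its conserved quantities. Let $q=2$. Let $\tau_x$, for $x\in\Lambda$, be commuting Hermitian operators with $\tau_x^2=1$, such that each pattern of eigenvalues belongs to exactly one state. Take these states as the eigenbasis.

Let $\eta_x(r)$ be the operator-norm distance from $\tau_x$ to the operators supported at distance less than $r$ from $x$. Put $g(\eta)=h(\min\{\eta^2,1/2\})$.

**Theorem 4.** *For every finite $A\subset\mathbb Z^d$ and every $p\ge1$,*

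$$\|S_{\max}(A)\|_p\le C\,|\partial A|\sum_{r=1}^\infty\ \sup_x\big\|g(\eta_x(r))\big\|_p,\tag{12}$$

*where the sum is over all positive integers. In particular, uniform tails $\eta_x(r)=O(r^{-a})$ imply an area law for every eigenstate when $a>1/2$. This fails for $a=1/2$.*

*Proof.* We count entropy as in the bound for random access codes [17]. Let $\psi$ have eigenvalues $\sigma_x$, and let $M$ be finite. Apply a uniformly random Pauli string $u$ on $\Lambda\setminus M$. The resulting mixed state has entropy $S(M)+|\Lambda\setminus M|\ln2$.

Now measure all the $\tau_x$. This is a measurement in an orthonormal basis, so the Shannon entropy of the outcomes is at least as large. Each outcome with $x\notin M$ contributes at most $\ln2$. For $x\in M$, the outcome differs from $\sigma_x$ with probability

$$\mathbb E_u\,\tfrac14\|(\sigma_x-\tau_x)u\psi\|^2=\mathbb E_u\,\tfrac14\|[u,\tau_x]\psi\|^2\le\eta_x(d_M(x))^2 .$$

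Subadditivity of the Shannon entropy gives

$$S(M)\le\sum_{x\in M\cap\Lambda}g\big(\eta_x(d_M(x))\big).$$

The right-hand side is the same for all eigenstates. Apply this bound to the sets $M_i$ of Eq. (9), and let $g_r=\sup_x\|g(\eta_x(r))\|_p$. This sequence is non-increasing and vanishes for large $r$ in a finite system. Summation by parts gives

$$\|S_{\max}(A)\|_p\le\sum_{r\ge1}(g_r-g_{r+1})\sum_iN_{M_i}(r)\le C|\partial A|\sum_{r\ge1}g_r.$$

For tails $O(r^{-a})$ we have $g_r=O(r^{-2a}\ln r)$, which is summable when $a>1/2$.

For the last statement, pair the sites $j$ and $1-j$ of a chain, for $j=1,\dots,L$. Let $U$ rotate each pair by the angle $j^{-1/2}$ in the span of $|00\rangle$ and $|11\rangle$. Set $\tau_x=U\sigma_x^zU^\dagger$. For $x$ in pair $j$, we have $\eta_x(r)\le2j^{-1/2}$, and $\eta_x(r)=0$ once $r\ge2j$. Hence $\eta_x(r)\le3r^{-1/2}$. The entropy of $U|0\rangle$ at the central cut is $\sum_{j\le L}h\big(\sin^2(j^{-1/2})\big)$, which diverges with $L$. Parallel copies of this chain give a counterexample in any dimension. ∎

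As an application, consider the chains of Ref. [9]:

$$H=\sum_xh_x\sigma^z_x+\sum_I\gamma^{|I|}\xi_IW_I.$$

Here $W_I$ is a fixed Hermitian operator on the interval $I$ with $\|W_I\|\le1$. All $h_x$ and $\xi_I$ are independent and uniform on $[0,1]$. LLA states that, on each interval $J$, the smallest level spacing is below $\epsilon$ with probability at most $K^{|J|}\epsilon^\nu$, for every $\epsilon>0$.

Assume LLA, and let $\gamma$ be small in terms of $K$ and $\nu$. Theorem 1 and Corollary 1 of Ref. [9] then give integrals of motion with $\mathbb E\,\eta_x(r)\le be^{-cr^\theta}$ for some $b,c,\theta>0$, uniformly in the length. We have $g(\eta)^p\le g(\eta)\le2\eta$. Equation (12) and the moment argument above therefore yield Eq. (11). Conditional on LLA, the largest entropy over all eigenstates and all cuts is thus $O((\ln L)^{1/\theta})$ with high probability.

## IV. Topological Order in Excited States

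### A. Overview

A topologically ordered state cannot be fully disentangled by a shallow circuit. Bauer and Nayak accordingly used the area law itself as their working definition of localization in this setting.

Our results derive it instead. Theorem 4 does not require local operators that flip a single $\tau_x$, so it permits topological integrals of motion of the kind discussed in Ref. [18]. Theorem 2 applies to a single topological eigenstate, because exceptional sites can hold the entanglement that a shallow circuit cannot remove.

### B. Example: Locally Dressed Toric Code

Take the toric code on a square patch with free boundaries, whose side is a power of two. Assign two edges to each site, so that $q=4$. The ground state is the equal superposition of closed-loop configurations. Every other joint eigenstate of the stabilizers differs from it by a Pauli string, which has range zero.

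We use the standard coarse-graining moves [19]. Applying CNOT gates from an edge onto the other edges of an adjacent face leaves that edge in $|+\rangle$. The remaining edges are in the loop state of the graph with that edge deleted.

In each $2\times2$ block, delete three of the four interior edges in this way. The fourth is then dangling and is in $|0\rangle$. The midpoint of each side of the block is now bivalent, and one CNOT removes one of its two edges. This doubles the lattice spacing, using a circuit whose range is proportional to the spacing.

Iterating up to spacing $\ell$ takes range $O(\ell)$. It leaves one qubit on each coarse edge, and all other qubits are in a product state. For a cube $Q$ of large side $r$, iterate as far as the range $\kappa r/2$ and the size of the patch allow. Only $O(1)$ of the remaining qubits lie in $3Q$. Declaring their sites exceptional costs $O(r^{-2})$ in Eq. (1). Since $\sum_{r=1,2,4,\dots}r\cdot r^{-2}$ converges, Theorem 2 gives the following.

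**Corollary 3.** *Suppose that, for each dyadic square $Q$ of side $r$, the marginal of $\psi$ on $5Q$ is within $\epsilon_r$ in trace norm of that of $U_Q|\Phi_Q\rangle$. Here $U_Q$ has range $\kappa r/2$ and $\Phi_Q$ is a joint eigenstate of the toric code stabilizers. Then every finite region satisfies*

$$S(A)\le C\Big(1+\sum_{r=1,2,4,\dots}r\epsilon_r\Big)|\partial A|.$$

The density of anyons is arbitrary. Both the anyon configuration and the dressing circuit may vary with $Q$.

## V. Discussion

The idea of Bauer and Nayak is correct once a rate of approximation is specified. Without a rate, local resemblance to a finite-depth state holds for every state. With a rate, Theorems 2 and 3 determine exactly which non-increasing error profiles force an area law. The threshold is the same in every dimension, and no regularity of the region is needed.

The criterion is optimal as a condition on the error profile, but an individual state can violate it and still have an area law. The constants in our proof are very large, and we have not tried to reduce them.

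Whether a given Hamiltonian meets the criterion is a separate question. Our application to disordered chains inherits the LLA assumption of Ref. [9]. In higher dimensions, avalanches are expected to destabilize localization under generic random disorder [20]. Theorem 2 constrains that scenario as well: if the area law fails, the averaged localization defect cannot decay summably, however strong the disorder.

## Appendix A: Regions of Arbitrary Shape

We prove Eq. (9). The argument is an elementary lattice version of the decomposition of mod-2 cycles in Ref. [14]. For $d=1$ we have $N_A(s)\le s|\partial A|$, so the single set $M_1=A$ suffices. Assume $d\ge2$ and $A\neq\emptyset$.

Write $B(y,t)=\{y\}^{+t}$. Let $P(y,t)$ count the bonds of $\partial A$ with both ends in $B(y,t)$. A *boundary site* is an endpoint of a bond of $\partial A$. Set $c=(2^{d+1}d)^{1-d}$.

Let $R$ be the smallest power of two for which some boundary site $y$ has $P(y,R)<cR^{d-1}$. It exists because $\partial A$ is finite, and $R\ge2$ because $P(y,1)\ge1$. By minimality,

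$$P(z,t)\ge ct^{d-1}\quad\text{for all boundary sites }z\text{ and dyadic }t<R.\tag{A1}$$

Let $T$ be the smaller of the sets $B(y,R)\cap A$ and $B(y,R)\setminus A$. We use the edge-isoperimetric inequality for grids [21]: a set $T$ filling at most half of a cube has at least $|T|^{1-1/d}$ bonds to the rest of the cube. It gives $|T|\le c^{d/(d-1)}R^d$.

Hence there is an integer $t\in(R/2,R]$ for which at most $2c^{d/(d-1)}R^{d-1}$ sites of $T$ lie at distance exactly $t$ from $y$. Put $M=T\cap B(y,t)$.

Passing from $A$ to $A\triangle M$ removes every boundary bond inside $B(y,t)$. By Eq. (A1), there are at least $c(R/2)^{d-1}$ of these. It creates at most $2dc^{d/(d-1)}R^{d-1}=c2^{-d}R^{d-1}$ new boundary bonds. Thus

$$|\partial(A\triangle M)|\le|\partial A|-c\,2^{-d}R^{d-1}.\tag{A2}$$

We next show that

$$N_M(s)\le CsR^{d-1}.\tag{A3}$$

For $s\ge R/8$ this follows from $|M|\le(3R)^d$. Otherwise, round $s$ up to a power of two, which is less than $R$. At most $CsR^{d-1}$ sites $x\in M$ have $B(x,2s)\not\subset B(y,t)$.

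Consider any other $x\in M$ with $d_M(x)\le s$. The cube $B(x,s)$ meets both $A$ and $A^c$, so it contains a boundary site. Equation (A1) then gives $P(x,2s)\ge cs^{d-1}$. Each bond lies in at most $(5s)^d$ cubes $B(x,2s)$. The number of such $x$ is therefore at most

$$\frac{(5s)^dP(y,R)}{cs^{d-1}}\le5^dsR^{d-1}.$$

This proves Eq. (A3).

Repeat the construction with $A\triangle M$ in place of $A$. By Eq. (A2), the process reaches the empty set after finitely many steps, and the radii satisfy $\sum_iR_i^{d-1}\le2^d|\partial A|/c$. Summing Eq. (A3) gives Eq. (9). ∎

## Appendix B: Fermions and Slater Determinants

### 1. Theorem 2 for fermions

Take graded tensor products, with the vacuum as reference state. The swap is the even unitary that exchanges system modes with ancillary modes. It fixes every state in which both sets of modes are empty, so Eq. (5) is unchanged.

On even operators, depolarizing a set of $k$ modes is the uniform average over conjugation by its $4^k$ Majorana monomials. This gives Eq. (7). Confinement is defined through $\operatorname{Tr}(XO)=0$ and obeys the same three rules.

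Strong subadditivity holds for lattice fermions [22]. Complementary regions have equal entropy in a pure state of definite parity. The rest of the proof is unchanged.

### 2. Proof of Corollary 1

We use the familiar device of stacking a state with its conjugate. Only finitely many cubes enter Eq. (2), so we may work in one large box.

Let $\bar\psi$ be the image of $\psi$ under the antiunitary particle–hole transformation. It has the same entropies as $\psi$. It satisfies the hypothesis with $1-P$ in place of $P$, and with unitaries $\bar U_Q$ of the same range. On $5Q$, the state $\psi\otimes\bar\psi$ is therefore within $2\epsilon_r$ of $U_Q\otimes\bar U_Q$ applied to the Slater determinant with projector

$$P\oplus(1-P)=e^{-iG}(0\oplus1)e^{iG},\qquad G=\tfrac\pi2\,P\otimes\sigma^y .$$

The projector $0\oplus1$ describes a product state. We take it as the vacuum by relabeling particles and holes in the second copy.

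We now approximate $e^{-iG}$ by a one-particle unitary of finite range. Implied constants may depend on $d$, $b$ and $\xi$. Let $w=\lceil r^{1/3}\rceil$, and discard the entries of $G$ with $|x-y|>w$. By the Schur test, the error in norm is exponentially small in $w$.

Consider the $2^d$ tilings by cubes of side $2w$, shifted by the vectors in $\{0,w\}^d$. Each remaining pair $\{x,y\}$ lies in one cube of some tiling. Assign it to the first such tiling. This writes the truncated $G$ as a sum of $2^d$ block-diagonal Hermitian matrices. Their norms are $O(1)$, again by the Schur test.

For a fixed number of bounded summands, Suzuki's product formula [23] of even order $p$ with $w$ steps uses $O(w)$ exponentials and has error $O(w^{-p})$. Take $p=2(d+2)$. We obtain a unitary $v$ of range $O(w^2)=O(r^{2/3})$ with

$$\|v-e^{-iG}\|^2=O(r^{-d-2}).$$

Its second quantization $V$ has the same range, which is at most $\kappa r/2$ for large $r$.

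Apply $V^\dagger$ to the doubled Slater determinant. Each mode then differs from its reference occupation with probability at most $\|v-e^{-iG}\|^2$. Use $(U_Q\otimes\bar U_Q)V$ in Definition 1 and take a union bound over the modes of $3Q$. This gives

$$\delta_{\psi\otimes\bar\psi}(Q)\le2\epsilon_r+O(r^{-2}).$$

For the finitely many smaller values of $r$, the same bound follows from $\delta\le1$. The doubled state has entropy $2S(A)$, so Theorem 2 with $q=4$ completes the proof. ∎
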